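\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\hX}{\widehat X}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\crit}{\mathrm{c}}
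\newcommand{\prepr}{\mathrm{p}}
\newcommand{\Hcr}{H^{\mathrm{crit}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Two CoHAs and the adjoint of the moment map]
{Two cohomological Hall algebras and the adjoint of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 16G20, 14F43.}
\keywords{Cohomological Hall algebra, dimension reduction, quiver variety, Thom class.}

\begin{abstract}
We give a short proof of the theorem of Yang--Zhao and Davison that the preprojective cohomological Hall algebra of a quiver is isomorphic to the critical cohomological Hall algebra of the tripled quiver. The proof is torus-equivariant and includes the actions on Nakajima quiver varieties. Dimension reduction is inverted by setting the loops equal to minus the Hermitian adjoint of the moment map. This substitution turns one Hall product into the other, and the sign between them is the degree of complex conjugation on a vector space.
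\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the comparison between two cohomological Hall algebras (CoHA) attached to a quiver $Q=(I,H)$.

The first is the preprojective CoHA $\calP=\bigoplus_{v\in\N^I}\calP_v$, defined by Yang and Zhao \cite{YZ1} following Schiffmann and Vasserot \cite{SV}. It is the equivariant Borel--Moore homology of the varieties of representations of the preprojective algebra. These varieties are singular, and the product involves a refined Gysin pullback. By \cite[Theorems A and B]{YZ1}, $\calP$ is an associative algebra, and for each $w\in\N^I$ it has a right action $a^{\prepr}$ on
\[
\calM(w)=\bigoplus_{v\in\N^I}\calM(v,w),\qquad \calM(v,w)=H^{\BM}_{G_w\times T}(\fM(v,w)).
\]
Here $\fM(v,w)$ is the Nakajima quiver variety and $T$ is a torus rescaling the arrows. We compose elements of $\End(\calM(w))$ as right operators.

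The second is the critical CoHA $\calH^{\crit}(\widehat Q,W)$ of Kontsevich and Soibelman \cite{KS}, defined with vanishing cycles. The quiver $\widehat Q$ is the double of $Q$ with a loop $l_k$ added at each vertex $k$, and $W=\sum_k l_k\cdot\sum_{h\in H}[h,h^*]$. The two algebras are linked by the dimension reduction map $\delta$ of \cite{D}, recalled in \S\ref{subsec:half}. Put $\epsilon(v)=\prod_{k\in I}(-1)^{\binom{v^k}{2}}$. The following is \cite[Theorem A]{YZ2}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $Q$ be any quiver, and let $T$ satisfy Assumption~\ref{ass:T}.
\begin{enumerate}
\item For every $w\in\N^I$, the framed Hall correspondence defines a homomorphism of $\N^I$-graded $H^*_T(\pt)$-algebras
\[
a^{\crit}:\calH^{\crit}(\widehat Q,W)\to\End(\calM(w)).
\]
\item The maps $\Xi_v=\epsilon(v)\delta$ form an isomorphism of $\N^I$-graded associative algebras $\Xi:\calP\to\calH^{\crit}(\widehat Q,W)$.
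\item For $x\in\calP_{v_1}$ and $m\in\calM(v_2,w)$,
\[
a^{\crit}(\Xi_{v_1}(x))\big(\epsilon(v_2)m\big)=\epsilon(v_1+v_2)\,a^{\prepr}(x)(m).
\]
\end{enumerate}
\end{thm}

The idea of the proof is as follows. The trace of $W$ is $f(x,l)=\tr(l\mu(x))$, where $\mu$ is the moment map. Critical cohomology is ordinary cohomology relative to $\{\re f<0\}$, while $\calP_v$ is ordinary cohomology relative to $\{\mu\neq0\}$. The non-holomorphic section
\[
\sigma(x)=(x,-\mu(x)^\dagger),\qquad f(\sigma(x))=-\|\mu(x)\|^2,
\]
is a homotopy equivalence between these two pairs. Written in relative cohomology, the two Hall products differ in a single factor. The critical product has the Thom class of the equation ``the lower left block of $l$ is zero''. The preprojective product has the Thom class of the equation ``the upper right block of $\mu$ is zero''. The section $\sigma$ turns the first equation into the complex conjugate of the second. This gives both the comparison and its sign.

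Vanishing cycles are thus removed at the start, by the half-page argument of \S\ref{sec:proof}, and they are never compared with a refined Gysin pullback. No auxiliary algebra is introduced and no Euler class is inverted. One computation treats the product and the action. We do not assume the dimension reduction theorem, since the bijectivity of $\delta$ comes out of the proof. Apart from the definitions and the usual operations on sheaves, the comparison uses only the textbook facts listed in Appendix~\ref{app}.

\subsection*{Earlier work and acknowledgments}
The theorem is due to Yang and Zhao \cite{YZ2}. The isomorphism was found independently by Ren and Soibelman \cite{RS}, and the correct sign was found by Davison, whose proof is the appendix to \cite{RS}. Both proofs start from Davison's dimension reduction theorem \cite[Theorem A.1]{D}. That of \cite{YZ2} compares a pushforward of vanishing cycles with a refined Gysin pullback up to Euler classes, and then cancels those classes. Its sign comes from an identity between two Euler classes, which \eqref{eq:conj} below lifts to Thom classes.

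Hennecart \cite[\S5]{H} extends the comparison of products to representations of reductive groups, using the dimension reduction theorem and its compatibility with virtual pullbacks. The Levi-equivariant form of the preprojective correspondence used in Lemma~\ref{lem:prep} appears there. Related compatibilities are in \cite[\S6]{COZZ} and \cite[Theorem 1.2.15]{BT}.

Replacing vanishing cycles by relative cohomology is the idea of the rapid decay cohomology of Kontsevich and Soibelman, who also obtained dimension reduction in that setting \cite[\S\S4.1, 4.8]{KS}. The tools of \S\ref{sec:proof} are known too: real half-spaces are used in this way by Massey \cite{M01,M16}, and conic sheaves by Kinjo \cite{Ki} in his proof of dimension reduction. Theorem~\ref{thm:half}(3) is in the appendix of \cite{D}. What is new here, to our knowledge, is the comparison of the products by pullback along $\sigma$.

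\section{The critical cohomological Hall algebra}\label{sec:crit}

Varieties are complex and coefficients are rational. Pullbacks and pushforwards shift degrees by even integers, which we suppress. Duals are graded duals.

\subsection{Representation spaces}\label{subsec:spaces}
For $v,w\in\N^I$, let $V=\C^v$ be the $I$-graded coordinate space, and let $G_v=\prod_k\GL_{v^k}$, with Lie algebra $\fg_v$. Let $\bM_v$ be the space of representations $x=(x_h,x_{h^*})_{h\in H}$ of the double of $Q$ on $V$, and put
\[
\bM_{v,w}=\bM_v\oplus\Hom_I(\C^w,V)\oplus\Hom_I(V,\C^w).
\]
The moment maps on these two spaces, with values in $\fg_v$, are
\[
\mu(x)=\sum_{h\in H}[x_h,x_{h^*}],\qquad \mu(x,i,j)=\sum_{h\in H}[x_h,x_{h^*}]+ij.
\]
A point $(x,i,j)$ is \emph{stable} if $\ker j$ contains no nonzero $x$-invariant graded subspace. The group $G_v$ acts freely on the open set $\bM^s_{v,w}$ of stable points, and $\fM(v,w)=(\mu^{-1}(0)\cap\bM^s_{v,w})/G_v$.

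\begin{assumption}\label{ass:T}
The torus $T$ rescales each arrow, including the framing arrows, by a character. There is a character $\chi$, independent of $v$ and $w$, such that $T$ rescales $\mu$ by $\chi$ and the loops $l_k$ by $\chi^{-1}$.
\end{assumption}

This includes the actions in \cite{YZ2}, where $T\subseteq\mathbb G_m^2$ acts on $h$ and $h^*$ with weights $t_1^{m_h}$ and $t_2^{m_{h^*}}$ whose product is $\chi=t_1t_2$. For $T=\mathbb G_m^2$ we have $H_T^*(\pt)=\Q[t_1,t_2]$. The trivial torus is also allowed.

Fix $v=v_1+v_2$ and the coordinate decomposition $V=V_1\oplus V_2$. We treat two cases at once:
\[
\begin{array}{llll}
\text{unframed:}& X=\bM_v,& X_1=\bM_{v_1},& G=G_v\times T;\\[2pt]
\text{framed:}& X=\bM^s_{v,w},& X_1=\bM^s_{v_1,w},& G=G_v\times G_w\times T.
\end{array}
\]
In both cases $X_2=\bM_{v_2}$ and $X_0=X_1\times X_2$, and from now on $x$ denotes a point of $X$. Let $P\subset G$ be the stabilizer of $V_1$, and $L\subset P$ the stabilizer of both $V_1$ and $V_2$. We decompose $\fg=\fg_v$ into the blocks
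\[
\fg_-=\Hom_I(V_1,V_2),\qquad \fg_0=\fg_{v_1}\oplus\fg_{v_2},\qquad \fg_+=\Hom_I(V_2,V_1),
\]
and write $c=c_-+c_0+c_+$ for $c\in\fg$. Put $\fp=\fg_0\oplus\fg_+$. Both $\fg_+$ and $\fg_-$ have dimension $v_1\cdot v_2=\sum_kv_1^kv_2^k$.

Let $X'\subset X$ be the locus where $V_1$ is a subrepresentation; in the framed case we also require $\Image(i)\subset V_1$. Taking the subrepresentation and the quotient gives a correspondence
\[
X_0\xleftarrow{\ p\ }X'\xrightarrow{\ \eta\ }X
\]
of smooth varieties. The map $p$ is defined because a subrepresentation of a stable representation is stable. It is smooth, being a linear surjection restricted to an open set. The map $\eta$ is a closed embedding. Let $\nu:X_0\to\fg_0$ be the product of the moment maps of $X_1$ and $X_2$. Multiplication of block triangular matrices gives
\begin{equation}\label{eq:block}
\mu(x)\in\fp\quad\text{and}\quad\mu(x)_0=\nu(p(x))\qquad\text{for }x\in X'.
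\end{equation}
We put $\Lambda=\mu^{-1}(0)\subset X$ and $\Lambda_0=\nu^{-1}(0)\subset X_0$.

\subsection{The product and the action via vanishing cycles}\label{subsec:KS}
A \emph{linear pair} $(E,f)$ is a vector bundle $\pi:E\to B$ on a smooth variety, with a regular function $f$ on $E$ that is linear on each fiber. A morphism $g:(E',f')\to(E,f)$ is a morphism of varieties with $f'=f\circ g$. For a complex $\calF$ and a closed set $A$, let $\calF_A$ be the restriction of $\calF$ to $A$, extended by zero. With the conventions of \cite{D,YZ2}, the vanishing cycle complex and the critical cohomology are given by
\[
F_f=R\Gamma_{\{\re f\le0\}}\Q_E,\qquad \varphi_f=(F_f)_{f^{-1}(0)},\qquad \Hcr(E,f)=H^*_c(E,\varphi_f)^\vee.
\]

We recall the three operations that enter the Hall product. For a morphism $g$, pullback of sections with supports gives $g^*F_f\to F_{f'}$. This restricts to $b_g:g^*\varphi_f\to\varphi_{f'}$, which is an isomorphism if $g$ is smooth. For any complex $\calF$ on $E$ there are natural maps, restriction and integration along the fibers,
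\begin{equation}\label{eq:natural}
\begin{aligned}
H_c^*(E,\calF)&\to H_c^*(E',g^*\calF)&&\text{if $g$ is proper},\\
H_c^*(E',g^*\calF)&\to H_c^*(E,\calF)&&\text{if $g$ is smooth}.
\end{aligned}
\end{equation}
Take $\calF=\varphi_f$, compose with $b_g$ or $b_g^{-1}$, and transpose. This defines the proper pushforward $g_*$ and the smooth pullback $g^*$ on $\Hcr$.

The third operation is the Thom--Sebastiani isomorphism \cite{M01}. The inclusion
\[
\{\re f_1\le0\}\times\{\re f_2\le0\}\subset\{\re(f_1\boxplus f_2)\le0\}
\]
gives a morphism
\begin{equation}\label{eq:TS}
F_{f_1}\boxtimes F_{f_2}\to F_{f_1\boxplus f_2}.
\end{equation}
Its restriction to $f_1^{-1}(0)\times f_2^{-1}(0)$, a set containing the critical locus of $f_1\boxplus f_2$, is an isomorphism $\varphi_{f_1}\boxtimes\varphi_{f_2}\cong\varphi_{f_1\boxplus f_2}$. We write $\TS$ for the resulting external product on $\Hcr$.

Suppose $G$ acts on the bundle $E$ and preserves $f$. In each degree, $\Hcr_G(E,f)$ is the critical cohomology of a mixed space $U\times_GE$, where $U$ is a free open subset of a representation of $G$ with complement of large codimension. Different choices of $U$ are compared by smooth pullbacks. Mixed spaces of linear pairs are linear pairs, so the three operations are defined equivariantly. External products are always restricted to the diagonal copy of $T$. The map $\Ind:\Hcr_L(E,f)\to\Hcr_G(E,f)$ is defined by
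\begin{equation}\label{eq:ind}
U\times_LE\longrightarrow U\times_PE\longrightarrow U\times_GE.
\end{equation}
It is the inverse of pullback along the first map, an affine space bundle, followed by pushforward along the second, which is proper.

We now add the loops to the correspondence of \S\ref{subsec:spaces}:
\[
\hX_0=X_0\times\fg_0\xleftarrow{\ \hat p\ }\hX'=X'\times\fp\xrightarrow{\ \hat\eta\ }\hX=X\times\fg.
\]
Here $\hat p(x,l)=(p(x),l_0)$ and $\hat\eta$ is the inclusion. The traces of the potential, framed or unframed, are the invariant functions
\[
f(x,l)=\tr(l\mu(x))\ \text{ on }\hX,\qquad f_0(y,l)=\tr(l\nu(y))\ \text{ on }\hX_0.
\]
By \eqref{eq:block}, $f\circ\hat\eta=f_0\circ\hat p$. So $\hat p$ and $\hat\eta$ are morphisms of linear pairs, the first smooth and the second proper.

\begin{definition}\label{def:crit}
Let $m^{\crit}=\Ind\circ\,\hat\eta_*\circ\hat p^*\circ\TS$. In the unframed case this is the multiplication \cite{KS} of the critical CoHA
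\[
\calH^{\crit}(\widehat Q,W)=\bigoplus_v\Hcr_{G_v\times T}(\bM_v\times\fg_v,f).
\]
In the framed case it lets elements of $\calH^{\crit}(\widehat Q,W)$ operate from the right on $\bigoplus_v\Hcr_{G_v\times G_w\times T}(\bM^s_{v,w}\times\fg_v,f)$.
\end{definition}

\subsection{A description by relative cohomology}\label{subsec:half}
For a closed semialgebraic subset $A$ of a smooth variety $M$, we write
\[
H(M|A)=H^*(M,M\setminus A)\cong H^{\BM}(A)=H^*_c(A)^\vee,
\]
and similarly in the equivariant case. The properties of these groups that we use are (S1)--(S4) of Appendix~\ref{app}.

Let $(E,f)$ be a linear pair, and let $Z\subset B$ be the set of points on whose fiber $f$ vanishes. Forgetting supports gives $F_f\to\Q_E$, and hence
\begin{equation}\label{eq:dr}
\varphi_f\to\Q_{f^{-1}(0)}\to\Q_{\pi^{-1}(Z)}.
\end{equation}
The \emph{dimension reduction map} is the smooth pullback followed by the transpose of $H^*_c$ of \eqref{eq:dr}:
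\[
\delta:H^{\BM}(Z)\to H^{\BM}(\pi^{-1}(Z))\to\Hcr(E,f).
\]
This is the map of \cite{D,YZ2}. Indeed, since forgetting supports is natural, \eqref{eq:dr} is also the result of applying the vanishing cycle functor to $\Q_E\to\Q_{\pi^{-1}(Z)}$.

Put $E^{\ge0}=\{\re f\ge0\}$. This set contains $\pi^{-1}(Z)$, so there is a pullback $\pi^*:H(B|Z)\to H(E|E^{\ge0})$. The next result is proved in \S\ref{sec:proof}.

\begin{theorem}\label{thm:half}
For linear pairs there are isomorphisms
\[
\kappa:H(E|E^{\ge0})\to\Hcr(E,f)
\]
such that the following hold, also equivariantly.
\begin{enumerate}
\item $\kappa$ commutes with proper pushforward and smooth pullback, and hence with $\Ind$.
\item $\delta=\kappa\circ\pi^*$.
\item $\TS(\delta\alpha_1\otimes\delta\alpha_2)=\delta(\alpha_1\times\alpha_2)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:half}}\label{sec:proof}

Let $u:\{\re f>0\}\to E$ be the open inclusion, and consider the triangle
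\[
F_f\to\Q_E\to Ru_*\Q\xrightarrow{+1}.
\]
The complex $F_f$ vanishes where $\re f>0$. It also vanishes at a point where $\re f=0$ and $f\ne0$. Indeed, $f$ is a nonzero linear form on the fiber through such a point, so $\re f$ is a submersion there, and $\{\re f>0\}$ is locally a half-ball. Hence $(F_f)_{E^{\ge0}}=\varphi_f$. As $Ru_*\Q$ is supported in $E^{\ge0}$, restricting the triangle to $E^{\ge0}$ gives
\[
\varphi_f\xrightarrow{\ e_f\ }\Q_{E^{\ge0}}\to Ru_*\Q\xrightarrow{+1}.
\]

The set $\{\re f>0\}$ is invariant under positive scaling of the fibers, so $Ru_*\Q$ is conic. This set is also disjoint from the zero section $z:B\to E$. By (S5),
\[
R\pi_!Ru_*\Q\cong z^!Ru_*\Q=0.
\]
Thus $e_f$ induces an isomorphism on $H^*_c$. We define $\kappa$ to be its transpose.

(1) The morphism $g^*F_f\to F_{f'}$ commutes with forgetting supports. Restricting to $g^{-1}(E^{\ge0})=(E')^{\ge0}$, we get $e_{f'}\circ b_g=g^*e_f$. The maps \eqref{eq:natural} are natural in $\calF$, so they commute with $e_f$. For $\calF=\Q_{E^{\ge0}}$ their transposes are the pushforward and pullback in Borel--Moore homology. This proves (1).

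(2) The morphism \eqref{eq:dr} is $e_f$ followed by the restriction $\Q_{E^{\ge0}}\to\Q_{\pi^{-1}(Z)}$. The transpose of this restriction enlarges the support from $\pi^{-1}(Z)$ to $E^{\ge0}$. So (2) follows from (S1).

(3) The morphism \eqref{eq:TS} commutes with forgetting supports. Restrict it to $\pi_1^{-1}(Z_1)\times\pi_2^{-1}(Z_2)$. This identifies the external product of the morphisms \eqref{eq:dr} for $f_1$ and $f_2$ with the morphism \eqref{eq:dr} for $f_1\boxplus f_2$, which gives (3).

The equivariant statements are the same statements for mixed spaces. By (1), they are compatible with a change of $U$ and with restriction to a subgroup, since both are given by smooth pullbacks. \qed

\section{The preprojective cohomological Hall algebra}\label{sec:prep}

\subsection{The product and the action}
We recall the definitions of \cite{YZ1,YZ2} in the notation of \S\ref{subsec:spaces}. The group $H^{\BM}_G(\Lambda)=H_G(X|\Lambda)$ is $\calP_v$ in the unframed case and $\calM(v,w)$ in the framed case. Let $P$ act on $X_0$ through $L$, and put
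\[
\bY=\{(y,c)\in X_0\times\fp\mid c_0=\nu(y)\},\qquad \phi:X'\to\bY,\quad x\mapsto(p(x),\mu(x)).
\]
Here $T$ rescales $c$ by $\chi$, and $G\times_P\bY$ is the cotangent bundle (or its stable part) used in \cite{YZ2}. Embed $\Lambda_0$ in $\bY$ by $y\mapsto(y,0)$. By \eqref{eq:block}, $\phi^{-1}(\Lambda_0)=X'\cap\Lambda$.

Let $\alpha_2\in\calP_{v_2}$, and let $\alpha_1$ lie in $\calP_{v_1}$ or in $\calM(v_1,w)$, according to the case. Then $m^{\prepr}(\alpha_1\otimes\alpha_2)$ is the image of $\alpha=\alpha_1\times\alpha_2$ under
\[
H^{\BM}_L(\Lambda_0)\cong H^{\BM}_G(G\times_P\Lambda_0)\xrightarrow{\ \phi^\sharp\ }H^{\BM}_G\big(G\times_P(X'\cap\Lambda)\big)\xrightarrow{\ \psi_*\ }H^{\BM}_G(\Lambda).
\]
Here $\phi^\sharp$ is the refined Gysin pullback along $G\times_PX'\to G\times_P\bY$, and $\psi(g,x)=gx$. In the unframed case $m^{\prepr}$ is the multiplication of $\calP$. In the framed case it is the action: $a^{\prepr}(\alpha_2)(\alpha_1)=m^{\prepr}(\alpha_1\otimes\alpha_2)$.

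\subsection{A formula with a Thom class}
Put $S=p^{-1}(\Lambda_0)$, a closed subset of $X$, and
\begin{equation}\label{eq:gamma}
\gamma=\eta_*p^*\alpha\in H_L(X|S).
\end{equation}
Let $\mu_+:X\to\fg_+$ be the map $x\mapsto\mu(x)_+$. It is $L$-equivariant when $T$ acts on $\fg_+$ by $\chi$. Let $\tau_+\in H_L(\fg_+|0)$ be the Thom class. By \eqref{eq:block}, $S\cap\mu_+^{-1}(0)=X'\cap\Lambda$. So $\gamma\cup\mu_+^*\tau_+$ defines a class in $H_L(X|\Lambda)$.

\begin{lemma}\label{lem:prep}
We have $m^{\prepr}(\alpha_1\otimes\alpha_2)=\Ind(\gamma\cup\mu_+^*\tau_+)$.
\end{lemma}

\begin{proof}
The map $\psi$ factors through $G\times_P\Lambda$. By (S4), the left side is therefore $\Ind(\eta_*\phi^\sharp\alpha)$, where $\phi^\sharp$ now denotes the $L$-equivariant refined pullback along $\phi:X'\to\bY$.

The map $(y,c)\mapsto(y,c_+)$ is an $L$-equivariant isomorphism $\bY\cong X_0\times\fg_+$. It takes $\Lambda_0$ to $\Lambda_0\times0$ and $\phi$ to $(p,\mu_+\circ\eta)$. By (S3), the Borel--Moore class $\alpha$ is represented in $H_L(\bY|\Lambda_0)$ by $\alpha\times\tau_+$. By (S1),
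\[
\phi^\sharp\alpha=p^*\alpha\cup\eta^*\mu_+^*\tau_+.
\]
Now apply $\eta_*$ and the projection formula (S2).
\end{proof}

\section{The preprojective product versus the critical product}\label{sec:compare}

\subsection{The adjoint of the moment map}
Let $c^\dagger$ denote the conjugate transpose of $c\in\fg$. Let $\pi:\hX\to X$ be the projection, and define a section of $\pi$ by
\[
\sigma(x)=(x,-\mu(x)^\dagger).
\]
Let $K\subset G$ be the product of the unitary groups and the maximal compact subgroup of $T$. Since $\overline\chi=\chi^{-1}$ on $K$, the section $\sigma$ is $K$-equivariant. By (S1), $\sigma^*$ is defined on both $G$-equivariant and $L$-equivariant cohomology.

\begin{lemma}\label{lem:sigma}
The map $\pi^*:H_G(X|\Lambda)\to H_G(\hX|\hX^{\ge0})$ is an isomorphism with inverse $\sigma^*$. The same holds with $L$ in place of $G$.
\end{lemma}

\begin{proof}
We have $f(\sigma(x))=-\tr(\mu(x)^\dagger\mu(x))=-\|\mu(x)\|^2$. So $\pi$ and $\sigma$ are maps between the pairs $(\hX,\{\re f<0\})$ and $(X,\{\mu\ne0\})$, and $\pi\circ\sigma=\id$. The $K$-equivariant homotopy
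\[
(x,l)\mapsto\big(x,(1-s)l-s\mu(x)^\dagger\big),\qquad 0\le s\le1,
\]
joins $\id$ to $\sigma\circ\pi$. It preserves $\{\re f<0\}$, because this set is convex in each fiber of $\pi$.
\end{proof}

By Theorem~\ref{thm:half}(2), it follows that $\delta:H^{\BM}_G(\Lambda)\to\Hcr_G(\hX,f)$ is an isomorphism.

\subsection{Comparison of the products}

\begin{prop}\label{prop:key}
In both the unframed and the framed case,
\[
m^{\crit}(\delta\alpha_1\otimes\delta\alpha_2)=(-1)^{v_1\cdot v_2}\,\delta\big(m^{\prepr}(\alpha_1\otimes\alpha_2)\big).
\]
\end{prop}

\begin{proof}
Let $\pi_0:\hX_0\to X_0$ be the projection. By Theorem~\ref{thm:half}, the left side is $\kappa(\Ind\beta)$, where
\[
\beta=\hat\eta_*\hat p^*\pi_0^*\alpha\in H_L(\hX|\hX^{\ge0}).
\]
Let $T$ act on $\fg_-$ by $\chi^{-1}$, so that the map $l_-:\hX\to\fg_-$ taking the lower left block of the loops is $L$-equivariant. Let $\tau_-\in H_L(\fg_-|0)$ be the Thom class.

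The class $\hat p^*\pi_0^*\alpha$ on $X'\times\fp$ is $p^*\alpha\times1$, with support $S\times\fp$. The map $\hat\eta$ is the product of $\eta$ and the inclusion of $\fp$ in $\fg=\fp\oplus\fg_-$. By (S2) and (S3), with $\gamma$ as in \eqref{eq:gamma},
\begin{equation}\label{eq:beta}
\beta=\pi^*\gamma\cup l_-^*\tau_-,
\end{equation}
where the support on the right is enlarged from $S\times\fp$ to $\hX^{\ge0}$.

Conjugate transposition exchanges the two off-diagonal blocks. Thus
\[
l_-\circ\sigma=\theta\circ\mu_+,\qquad\text{where }\theta:\fg_+\to\fg_-,\quad\theta(c)=-c^\dagger.
\]
The map $\theta$ is a $(K\cap L)$-equivariant conjugate-linear isomorphism between spaces of complex dimension $v_1\cdot v_2$. It changes the orientation by $(-1)^{v_1\cdot v_2}$, so by (S3),
\begin{equation}\label{eq:conj}
\theta^*\tau_-=(-1)^{v_1\cdot v_2}\tau_+.
\end{equation}
Applying $\sigma^*$ to \eqref{eq:beta} therefore gives
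\[
\sigma^*\beta=(-1)^{v_1\cdot v_2}\,\gamma\cup\mu_+^*\tau_+\qquad\text{in }H_L(X|\Lambda).
\]
By Lemma~\ref{lem:sigma}, $\beta=(-1)^{v_1\cdot v_2}\pi^*(\gamma\cup\mu_+^*\tau_+)$. Since $\Ind$ commutes with $\pi^*$ by (S4), and $\kappa\circ\pi^*=\delta$, we obtain
\[
\kappa(\Ind\beta)=(-1)^{v_1\cdot v_2}\,\delta\big(\Ind(\gamma\cup\mu_+^*\tau_+)\big).
\]
Lemma~\ref{lem:prep} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{The main theorem}
In the framed case, $\delta$ identifies $\calM(v,w)$ with the critical cohomology of $\bM^s_{v,w}\times\fg_v$. Definition~\ref{def:crit} then gives operators on $\calM(w)$:
\[
a^{\crit}(\xi)(m)=\delta^{-1}m^{\crit}(\delta m\otimes\xi),\qquad\xi\in\calH^{\crit}(\widehat Q,W),\quad m\in\calM(w).
\]
Let $\mathcal E$ be the involution of $\calM(w)$ that multiplies $\calM(v,w)$ by $\epsilon(v)$. The following is a restatement of Theorem~\ref{thm:intro}, with \eqref{eq:intertwine} as its part (3).

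\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:T}, the map $\Xi=\bigoplus_v\epsilon(v)\delta$ is an isomorphism of $\N^I$-graded $H_T^*(\pt)$-algebras $\calP\to\calH^{\crit}(\widehat Q,W)$. For every $w\in\N^I$ and $x\in\calP$,
\begin{equation}\label{eq:intertwine}
a^{\crit}(\Xi x)(\mathcal Em)=\mathcal E\big(a^{\prepr}(x)(m)\big),\qquad m\in\calM(w),
\end{equation}
and $a^{\crit}$ is a homomorphism of $\N^I$-graded $H^*_T(\pt)$-algebras.
\end{theorem}

\begin{proof}
All the maps constructed above are $H_T^*(\pt)$-linear, and $\Xi$ is bijective because $\delta$ is. From $\binom{a+b}2=\binom a2+\binom b2+ab$ we get
\[
\epsilon(v_1+v_2)=(-1)^{v_1\cdot v_2}\epsilon(v_1)\epsilon(v_2).
\]
So Proposition~\ref{prop:key} says that
\[
m^{\crit}\big(\epsilon(v_1)\delta\alpha_1\otimes\epsilon(v_2)\delta\alpha_2\big)=\epsilon(v_1+v_2)\,\delta\big(m^{\prepr}(\alpha_1\otimes\alpha_2)\big).
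\]
In the unframed case this is the multiplicativity of $\Xi$. In the framed case, with $\alpha_1=m$ and $\alpha_2=x$, it is \eqref{eq:intertwine}. By \eqref{eq:intertwine}, $a^{\crit}\circ\Xi$ is the conjugate of the homomorphism $a^{\prepr}$ by $\mathcal E$. Hence $a^{\crit}$ is a homomorphism.
\end{proof}

\begin{remark}
The last step uses \cite[Theorem B]{YZ1}. One can instead apply the usual flag argument \cite[\S2]{KS} on the critical side, where all spaces are smooth. The operation $m^{\crit}$ is smooth pullback followed by proper pushforward along the stacks $[\hX_0/L]\leftarrow[\hX'/P]\to[\hX/G]$. For either bracketing of three factors, the fiber product of the two correspondences is the stack of flags of subrepresentations $V'\subset V''\subset V$, with $V$ stable and $\Image(i)\subset V'$ in the framed case. Smooth base change then gives associativity in both cases. Proposition~\ref{prop:key} does not use associativity, so it also recovers \cite[Theorems A and B]{YZ1} for Borel--Moore homology.
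\end{remark}

\appendix
\section{Borel--Moore homology and relative cohomology}\label{app}

We list the standard facts used above. For (S1)--(S4), see \cite[Chapter 19]{F} and \cite[\S\S2.6, 8.3]{CG}; the equivariant forms follow by passing to mixed spaces. Here $M$ and $M'$ are smooth varieties with an action of a linear algebraic group, and supports are closed, invariant and semialgebraic. The identification $H(M|A)\cong H^{\BM}(A)$ is Poincar\'e duality for the complex orientation.

\begin{enumerate}
\item[(S1)] \emph{Pullback.} A continuous map $g:M'\to M$ with $g^{-1}(A)\subset A'$ induces $g^*:H(M|A)\to H(M'|A')$. It is invariant under homotopies of pairs and respects the cup products $H(M|A_1)\otimes H(M|A_2)\to H(M|A_1\cap A_2)$. For $g=\id$ it enlarges the support, and is the pushforward along $A\subset A'$. If $g$ is algebraic and $A'=g^{-1}(A)$, it is the refined Gysin pullback, and in particular the smooth pullback when $g$ is smooth. Equivariant cohomology of a pair is unchanged on restricting to a maximal compact subgroup, so $g$ need only be equivariant for that subgroup.

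\item[(S2)] \emph{Pushforward.} A proper morphism $g$ with $g(A')\subset A$ induces $g_*:H(M'|A')\to H(M|A)$. It commutes with enlargement of supports, cross products and smooth base change. It satisfies $g_*(a\cup g^*b)=g_*a\cup b$. The cross product is the K\"unneth map of Borel--Moore homology.

\item[(S3)] \emph{Thom classes.} For a complex representation $R$ of dimension $d$, the Thom class $\tau_R$ is the unique equivariant class of degree $2d$ with support $0$ that restricts to the orientation class in $H^{2d}(R,R\setminus0)$. Pushforward along $M\times0\subset M\times R$ is $a\mapsto a\times\tau_R$.

\item[(S4)] \emph{Change of group.} For a $P$-variety $M$, the isomorphisms
\[
H_G(G\times_PM\,|\,G\times_PA)\cong H_P(M|A)\cong H_L(M|A)
\]
commute with pullback and pushforward along $P$-equivariant morphisms. If $G$ acts on $M$ and preserves $A$, then $\Ind:H_L(M|A)\to H_G(M|A)$ is this identification followed by pushforward along $G\times_PM\to M$; on mixed spaces this is \eqref{eq:ind}. By (S2), $\Ind$ commutes with $G$-equivariant smooth pullback and with enlargement of supports.

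\item[(S5)] \emph{Conic sheaves} \cite[Proposition 3.7.5]{KaS}. Let $\pi:E\to B$ be a vector bundle with zero section $z$. Let $\calF$ be a bounded below complex on $E$ that is conic, meaning that its cohomology sheaves are locally constant on the orbits of $\mathbb R_{>0}$. Then $z^!\calF\cong R\pi_!\calF$.
\end{enumerate}

\begin{thebibliography}{COZZ}

\bibitem[BT]{BT} T.~M. Botta and S.~Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400.

\bibitem[COZZ]{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou, and Z.~Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[D]{D} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017), 635--703. arXiv:1311.7172.

\bibitem[F]{F} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

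\bibitem[H]{H} L.~Hennecart, \emph{Cohomological Mackey formula for quotient stacks}, arXiv:2505.09483.

\bibitem[KaS]{KaS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Ki]{Ki} T.~Kinjo, \emph{Virtual classes via vanishing cycles}, arXiv:2109.06468.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352. arXiv:1006.2706.

\bibitem[M01]{M01} D.~Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math. \textbf{125} (2001), 353--362.

\bibitem[M16]{M16} D.~Massey, \emph{Natural commuting of vanishing cycles and the Verdier dual}, Pacific J. Math. \textbf{284} (2016), 431--437.

\bibitem[RS]{RS} J.~Ren and Y.~Soibelman, \emph{Cohomological Hall algebras, semicanonical bases and Donaldson--Thomas invariants for $2$-dimensional Calabi--Yau categories}, with an appendix by B.~Davison, arXiv:1508.06068.

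\bibitem[SV]{SV} O.~Schiffmann and E.~Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb A^2$}, Duke Math. J. \textbf{162} (2013), 279--366.

\bibitem[YZ1]{YZ1} Y.~Yang and G.~Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1029--1074. arXiv:1407.7994.

\bibitem[YZ2]{YZ2} Y.~Yang and G.~Zhao, \emph{On two cohomological Hall algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1581--1607. arXiv:1604.01477.

\end{thebibliography}
\end{document}
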